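# K-monotone weighted couples of symmetric spaces: the sharp threshold and a complete invariant of the weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Astashkin, Maligranda and Tikhomirov proved that if a weight $w$ on $[0,1]$ changes sufficiently fast, then every symmetric space $X$ with the Fatou property and non-trivial Boyd indices for which $(X,X(w))$ is $K$-monotone is an ultrasymmetric Orlicz space. We find the necessary and sufficient condition on $w$ for this conclusion and remove both assumptions on $X$. For weights satisfying the condition we list all the spaces that occur. We also determine exactly when two weights have the same class of $K$-monotone spaces.

## 1. Introduction

### 1.1. Setting

A *symmetric space* is a nonzero Banach ideal lattice $X$ of real measurable functions on $[0,1]$ in which equimeasurable functions have equal norms. We put $\|x\|_X=\infty$ for $x\notin X$. Neither separability nor the Fatou property is assumed. Spaces with the same elements are identified.

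We write $|A|$ for Lebesgue measure, $x^*$ for the decreasing rearrangement, and $x^{**}(t)=t^{-1}\int_0^tx^*$. The fundamental function $\varphi_X(t)=\|\chi_{[0,t]}\|_X$ is *quasi-concave*: it vanishes only at $0$, it is nondecreasing, and $\varphi_X(t)/t$ is nonincreasing.

For quasi-concave $\varphi$ and $1\le p\le\infty$, the Lorentz space $\Lambda_{p,\varphi}$ is defined by
$$\|x\|_{\Lambda_{p,\varphi}}=\|\varphi x^*\|_{L_p((0,1),dt/t)}.$$
We denote by $O_\varphi$ the unique Orlicz space with fundamental function equivalent to $\varphi$, counting $L_\infty$ as an Orlicz space. A space $X$ is *ultrasymmetric* if it is an interpolation space between $\Lambda_\varphi$ and $M_\varphi$. Here $\varphi\approx\varphi_X$ is concave, $\|x\|_{\Lambda_\varphi}=\int x^*d\varphi$ and $\|x\|_{M_\varphi}=\sup\varphi x^{**}$.

A *weight* is a measurable $w:[0,1]\to(0,\infty)$ such that $w$ or $1/w$ is essentially unbounded. Put $\|x\|_{X(w)}=\|xw\|_X$ and
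$$\Omega_k=\{2^k\le w<2^{k+1}\},\qquad P_kx=x\chi_{\Omega_k}\qquad(k\in\mathbb Z).$$
Let $w_1\ge w_2\ge\dots>0$ be the nonzero numbers $|\Omega_k|$ in decreasing order.

A Banach couple is *$K$-monotone* if, for each of its interpolation spaces $E$, the inequality $K(\cdot,y)\le K(\cdot,x)$ implies $\|y\|_E\le C_E\|x\|_E$. Let $\mathcal K(w)$ be the class of symmetric spaces $X$ for which $(X,X(w))$ is $K$-monotone. For $1\le p\le\infty$, let $\mathcal K_p(w)$ be the class of symmetric spaces satisfying
$$\|x\|_X\approx\big\|(\|P_kx\|_X)_k\big\|_{\ell_p}\quad\text{for all measurable }x.\tag{1}$$

### 1.2. Previous results

Extending work of Kalton [Ka], Tikhomirov [Ti] characterized the $K$-monotone couples $(X,X(w))$ of lattices with the Fatou property. For symmetric spaces, Astashkin, Maligranda and Tikhomirov reduced his criterion to (1) for finite sums [AMT, Theorem 3.3]. Their main result is the following, and I know of no later improvement of it.

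> **Theorem** [AMT, Theorem 6.1 and Corollary 6.2]. Suppose that $w_n\ge c2^{-n}$ for some $c>0$. If $X\in\mathcal K(w)$ has the Fatou property and non-trivial Boyd indices, then $X$ is an ultrasymmetric Orlicz space. If also $\varphi_X(t)=t^{1/p}$, then $X=L_p$.

They observed that some condition on $w$ is needed. They also gave criteria for Lorentz and Orlicz spaces in terms of all sums of suitably supported characteristic functions, or of their multiples [AMT, Theorems 4.3 and 5.1].

Astashkin [As] later studied $p$-disjoint homogeneity, a related property that involves subsequences and no weight. For $1<p<\infty$ and a fundamental function with non-trivial indices, he showed that exactly one ultrasymmetric space has this property, and he constructed non-ultrasymmetric examples.

### 1.3. New results

Proposition 2 below shows, without the Fatou property, that $\mathcal K(w)=\bigcup_p\mathcal K_p(w)$. These classes are governed by the function
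$$G_w(t)=\sum_{n}\min(t,w_n),\qquad 0\le t\le1,$$
which appears as an auxiliary tool in the proof of [AMT, Theorem 4.5]. We write $G_w^m$ for its $m$-th *iterate*.

**Definitions.**

- The weight $w$ is *fast* if, for some $\varepsilon>0$,
$$G_w(t)\ge t\,\log^{\varepsilon}(1/t)\quad\text{for all small }t.$$
- A function $h>0$ on $(0,1]$ is *$w$-slow* if $h(s)\approx h(t)$ uniformly for $0<t\le s\le G_w(t)$.
- A quasi-concave $\varphi$ is *$(w,p)$-admissible* if $t^{-1/p}\varphi(t)$ is $w$-slow.

**Theorem A (sharp threshold and classification).**

1. *Let $w$ be fast. Then $X\in\mathcal K(w)$ if and only if $X=\Lambda_{p,\varphi}$ for some $p\in[1,\infty]$ and some $(w,p)$-admissible $\varphi$. Each such space is ultrasymmetric and equals $O_\varphi$.*
2. *Suppose $w$ is not fast. Let $1<p<\infty$ and let $\varphi$ be any $(w,p)$-admissible function, for instance $t^{1/p}$. Then $\mathcal K_p(w)$ contains a continuum of distinct spaces with the Fatou property and fundamental function $\varphi$, none of which is ultrasymmetric or Orlicz. For $p=1$ and $p=\infty$ the same holds for a suitable $\varphi$.*

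Thus each of the following statements is equivalent to $w$ being fast:

- every $X\in\mathcal K(w)$ is ultrasymmetric;
- every $X\in\mathcal K(w)$ is an Orlicz space;
- for one (equivalently, every) $p\in(1,\infty)$, the only space in $\mathcal K(w)$ with fundamental function $t^{1/p}$ is $L_p$.

The proof uses two theorems valid for all weights.

**Theorem B.** *For $1\le p\le\infty$ and quasi-concave $\varphi$, the following are equivalent:*

- (a) *$\varphi$ is $(w,p)$-admissible;*
- (b) *some $X\in\mathcal K_p(w)$ has $\varphi_X\approx\varphi$;*
- (c) *$O_\varphi\in\mathcal K_p(w)$.*

*In this case exactly one space as in* (b) *is ultrasymmetric, namely $\Lambda_{p,\varphi}$.*

**Theorem C (comparison of weights).** *For weights $v,w$, the following are equivalent:*

- (a) *$\mathcal K(w)\subset\mathcal K(v)$;*
- (b) *$\mathcal K_p(w)\subset\mathcal K_p(v)$ for some $p\in[1,\infty]$;*
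- (c) *$G_v\le G_w^m$ near $0$ for some $m\in\mathbb N$.*

**Examples.** Since $G_w(t)\ge t\cdot\#\{n:w_n\ge t\}$, the weight is fast whenever $w_n\ge\exp(-Cn^a)$ for some $a<\infty$.

The weights $\exp(\log^\alpha(e/t))$, $0<\alpha<1$, have $G_w(t)\approx t\log^\alpha(e/t)$ and are fast, although no power of them satisfies the hypothesis of [AMT]. By Theorems A and C, they and the weight $1/t$ all have the same class $\mathcal K(w)$. It consists of the spaces $\Lambda_{p,\varphi}$ with
$$\varphi(\lambda t)\approx\lambda^{1/p}\varphi(t)\qquad(1\le\lambda\le\log(e/t)).$$
The weight $\log(e/t)$ has $G_w(t)\approx t\log\log(1/t)$ near $0$ and is not fast.

## 2. Preliminaries

We use standard facts from [KPS, Chapter II] and [BL]. In particular, $\varphi_Xx^*\le\|x\|_X$, and a function has an equimeasurable copy inside any set at least as large as its support.

A Banach ideal lattice whose norm is invariant under measure-preserving automorphisms of $[0,1]$ is symmetric. Indeed, let $x,y$ be equimeasurable and $\rho>1$. Matching the sets where $|x|$ and $|y|$ lie in $(\rho^j,\rho^{j+1}]$, and their zero sets, gives an automorphism $\pi$ with $|y|\le\rho|x|\circ\pi$.

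Put $I_j=(2^{-j},2^{1-j}]$ for $j\ge1$. For quasi-concave $\varphi$,
$$\|x\|_{\Lambda_{p,\varphi}}\approx\big\|(\varphi(2^{-j})x^*(2^{-j}))_{j\ge1}\big\|_{\ell_p}.\tag{2}$$

Fix $w$ and write $G=G_w$. This function is continuous, concave and nondecreasing, and $t\le G(t)\le1$. The ratio $R(t)=G(t)/t$ is nonincreasing and tends to $\infty$ as $t\to0$. Also $G(t)\ge n\min(t,w_n)$. By induction,
$$\min(n^mt,w_n)\le G^m(t)\le tR(t)^m.\tag{3}$$

Put $q=w_1<1$. Since $G$ maps $[0,q]$ bijectively onto $[0,1]$, we can define $t_0=1$ and $t_{j+1}\in(0,q]$ by $G(t_{j+1})=t_j$. Then $t_{j+1}\le qt_j$ and $t_j/t_{j+1}\to\infty$. Moreover $G^m=1$ on $[t_m,1]$. So if $G_v\le G^m$ near $0$, the inequality holds on all of $[0,1]$ after increasing $m$.

If $h$ is $w$-slow, then $h(s)\approx h(t)$ for $t\le s\le G^m(t)$, with constants depending on $m$. Products and real powers of $w$-slow functions are $w$-slow.

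**Lemma 1.**

(i) *If $h$ is $w$-slow and $\eta>0$, then*
$$C_\eta^{-1}(t/s)^\eta\le h(s)/h(t)\le C_\eta(s/t)^\eta\qquad(0<t\le s\le1).\tag{4}$$

(ii) *There is a $w$-slow quasi-concave $\psi$ with $\psi(0+)=0$ such that for every $A$ there is $m$ with*
$$\psi(s)\le A\psi(t)\ \Longrightarrow\ s\le G^m(t).\tag{5}$$

(iii) *Put $g_n=G^3(w_n)$ and $\delta_n=w_n/g_n$. Then $\sum_n\delta_n<\infty$.*

*Proof.* (i) On each interval $[t_{j+1},t_j]$, the function $h$ varies by at most a fixed factor $C$. For all but finitely many $j$ we have $C\le(t_j/t_{j+1})^\eta$. The interval $[t,s]$ is covered by those of these intervals that it contains and at most two more. Multiplying the estimates gives (4).

(ii) Put $\psi(t_j)=q^j$, and let $\log\psi$ be an affine function of $\log t$ on each $[t_{j+1},t_j]$. The slopes lie in $(0,1]$, so $\psi$ is quasi-concave. It is $w$-slow because $\psi(G(t))\le q^{-2}\psi(t)$. For $t\in[t_{j+1},t_j]$, either $G^m(t)=1$ or
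$$\psi(G^m(t))\ge\psi(t_{j+1-m})\ge q^{1-m}\psi(t).$$
So (5) holds as soon as $q^{1-m}>A$.

(iii) Put $W_n=\sum_{r\ge n}w_r$ and $\sigma_n=\sum_{r\le n}w_r/W_r$. Every tail of the series $\sum w_r/W_r$ is at least $1$, so $\sigma_n\to\infty$. We have
$$R(s)=\sum_r\min(1,w_r/s)\ge\sum_{r:\,W_r\ge s}w_r/W_r.$$
In particular, $G(W_n)\ge s_n:=\sigma_nW_n$.

Let $n$ be large. The indices $r<n$ with $W_r<s_n$ contribute at most $\int_{W_n}^{s_n}du/u=\log\sigma_n$ to $\sigma_n$, and $r=n$ contributes at most $1$. Hence $R(s_n)\ge\sigma_n-1-\log\sigma_n\ge\sigma_n/2$. Since $G(w_n)\ge W_n$, we get
$$g_n\ge G(s_n)\ge W_n\sigma_n^2/2.$$
Therefore $\delta_n\le2(\sigma_n-\sigma_{n-1})/\sigma_n^2\le2(1/\sigma_{n-1}-1/\sigma_n)$, which is summable. ∎

## 3. The criterion without the Fatou property

**Proposition 2.** *$\mathcal K(w)=\bigcup_{1\le p\le\infty}\mathcal K_p(w)$.*

Step 1 below is a diagonal argument in the spirit of [Ka, Ti]. Step 2 follows [AMT, Proposition 3.2].

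*Proof.* We may assume that $w=2^k$ on $\Omega_k$. Unmarked norms of functions are taken in $X$. Splitting a function along $\{tw\ge1\}$ shows that
$$K(t,x;X,X(w))\approx\|x\min(1,tw)\|.\tag{6}$$

Let $X\in\mathcal K_p(w)$ and $K(\cdot,y)\le K(\cdot,x)$. Put $a=(\|P_kx\|)$ and $b=(\|P_ky\|)$. By (1) and (6), $K(\cdot,b)\le CK(\cdot,a)$ in the couple $(\ell_p,\ell_p(2^k))$. By the Sedaev–Sparr theorem [Sp], this implies $b=T_0a$ for an operator $T_0$ on that couple whose norm is bounded independently of $a,b$.

Choose $f_k\in X^*$ of norm at most one with $f_k(P_kx)=a_k$. Define
$$Az=(f_k(P_kz))_k,\qquad Bc=\sum_{b_k\ne0}c_kP_ky/b_k,$$
the sum being pointwise. By (1), both maps are bounded between the respective couples, and $BT_0Ax=y$. Hence $X\in\mathcal K(w)$.

Conversely, let $X\in\mathcal K(w)$. The orbit of a nonzero $x$ under the bounded operators on the couple is an interpolation space. So $K(\cdot,y)\le CK(\cdot,x)$ implies $y=Tx$ for some such operator $T$.

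*Step 1: comparison of finite sums.* Let $\mathbb Z_w=\{k:|\Omega_k|>0\}$. For $J\subset\mathbb Z_w$, let $c(J)$ be the least constant such that
$$\Big\|\sum a_ky_k\Big\|\le c(J)\Big\|\sum a_kx_k\Big\|$$
for all finite sums over $J$, all scalars $a_k$, and all unit vectors $x_k,y_k\in P_kX$. The set function $c$ is subadditive and finite on finite sets. We claim that $c(\mathbb Z_w)<\infty$.

Suppose not. Then for each $n$, some residue class modulo $n$ has $c=\infty$, even after deleting a finite set. So we can choose disjoint finite sets $J_n$ with $c(J_n)>n$ such that each point of $J_n$ is at distance at least $n$ from all other points of $J=\bigcup_lJ_l$. Choose $a_k,x_k,y_k$ as above with
$$\Big\|\sum_{J_n}a_kx_k\Big\|=1,\qquad\Big\|\sum_{J_n}a_ky_k\Big\|\ge c(J_n)/2.$$

The series $x=\sum_J2^{-k/2}x_k$ and $y=\sum_J2^{-k/2}y_k$ converge absolutely in $X+X(w)$. By (6) and summation of geometric series, both $K$-functionals are equivalent to $\sup_{k\in J}\min(2^{-k/2},t2^{k/2})$. Hence $y=Tx$, where $T$ has norm at most $L$, say, on $X$ and on $X(w)$.

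We have $\|P_jTx_k\|\le L\min(1,2^{k-j})$ and $y_j=\sum_{k\in J}2^{(j-k)/2}P_jTx_k$. Thus, for $j\in J_n$,
$$\|y_j-P_jTx_j\|\le\eta_n:=L\sum_{|d|\ge n}2^{-|d|/2}.$$
Averaging over independent signs $\epsilon_j$ gives
$$\sum_{J_n}a_jP_jTx_j=\mathbb E\Big(\sum_{J_n}\epsilon_jP_j\Big)T\Big(\sum_{J_n}\epsilon_ka_kx_k\Big),$$
so this vector has norm at most $L$. Applying the definition of $c(J_n)$ to the errors $y_j-P_jTx_j$, we obtain
$$c(J_n)/2\le L+\eta_nc(J_n).$$
This is false for large $n$, which proves the claim.

*Step 2: identification of $p$.* Apply Krivine's theorem [Kr, Ro] to a normalized disjoint sequence in $X$. It gives $p\in[1,\infty]$ such that, for every $N$, some $N$ disjoint unit vectors of $X$ are $2$-equivalent to the basis of $\ell_p^N$. At most $1/\delta$ of them have support of measure greater than $\delta$. Taking $N$ large, we can therefore place copies of distinct ones in any finitely many prescribed sets $\Omega_k$, $k\in\mathbb Z_w$. Step 1 now gives (1) for functions supported in finitely many $\Omega_k$.

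*Step 3: infinite sums.* The lower bound for $\|x\|$ in (1) follows by monotonicity. If $p<\infty$ and the right side of (1) is finite, then $\sum P_kx$ converges in $X$, and the upper bound follows too.

Let $p=\infty$ and $\sup_k\|P_kx\|<\infty$. The series
$$y=\sum_k\min(1,2^{-k})P_kx$$
converges absolutely in $X+X(w)$, and its partial sums are bounded in both $X$ and $X(w)$. Hence $K(t,y)\le C\min(1,t)\le C'K(t,u)$ for a fixed nonzero $u\in X\cap X(w)$. As $X\cap X(w)$ is an interpolation space, it contains $y$. Thus $x=y\max(1,w)\in X$. The open mapping theorem now gives (1). ∎

## 4. Changing the partition

Let $b=(b_r)$ be a countable family of nonnegative numbers. Call $X$ *$p$-additive over $b$* if
$$\Big\|\sum_rx_r\Big\|_X\approx\big\|(\|x_r\|_X)_r\big\|_{\ell_p}$$
for all disjoint measurable $x_r$ with $|\operatorname{supp}x_r|\le b_r$. Sums are pointwise and infinite values are allowed. By symmetry, $X\in\mathcal K_p(w)$ if and only if $X$ is $p$-additive over $(w_n)$. Put $G_b(t)=\sum_r\min(t,b_r)$.

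**Lemma 3.**

(i) *Let $a,b$ have sums at most $1$, and let $G_a\le G_b$ on $[0,1]$. If $X$ is $p$-additive over $b$, then it is $p$-additive over $a$, with constants independent of $a$.*

(ii) *If $X\in\mathcal K_p(w)$ and $m\ge1$, then $X$ is $p$-additive over a family $c$ with sum $1$ and $G_c=G^m$.*

The grouping in (i) resembles the partition lemmas used for tail majorization, as in [CSZ].

*Proof.* (i) Three operations preserve $p$-additivity, with controlled constants.

- *Multiplying the family by a fixed integer $N$.* Cut each function into $N$ pieces and use the triangle inequality and monotonicity.
- *Joining two families.* Use the triangle inequality and monotonicity again.
- *Passing to the sums $\sum_{r\in E_i}b_r$ over disjoint index sets $E_i$.* Cut the $i$-th function into pieces with supports of measure at most $b_r$, $r\in E_i$. Then apply additivity to each function and to the total sum.

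Arrange $a$ and $b$ in nonincreasing order, deleting or appending zeros as needed. Let $A_i=\sum_{r\ge i}a_r$ and $B_i=\sum_{r\ge i}b_r$. We have
$$B_i=\max_{0\le t\le 1}\big(G_b(t)-(i-1)t\big),$$
with the maximum attained at $t=b_i$, and likewise for $A_i$. Hence $A_i\le B_i$.

The first operation handles the subfamily of those $a_i$ with $a_i\le4b_i$. Suppose $a_i>4b_i$. The interval $(A_{i+1},A_i]$ is covered by the intervals $(B_{r+1},B_r]$, $r\ge i$, each of length less than $a_i/4$. Let $E_i$ index the nonempty ones that it contains. The sets $E_i$ are disjoint, and $\sum_{r\in E_i}b_r\ge a_i/2$. The third and first operations handle this subfamily. Joining the two subfamilies proves (i).

(ii) Suppose that $X$ is $p$-additive over $a$, where $\sum a_i=1$ and $G_a=G^{m-1}$. Choose $\epsilon_i$ with $G(\epsilon_i)=a_i$, and put $c_{ir}=\min(\epsilon_i,w_r)$. Then $c_{ir}\le w_r$ and $\sum_rc_{ir}=a_i$. Summing first in $r$ and then in $i$ shows that $X$ is $p$-additive over $c$. Finally,
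$$G_c(t)=\sum_iG(\min(t,\epsilon_i))=\sum_i\min(G(t),a_i)=G^m(t).$$
Induction on $m$ completes the proof. ∎

## 5. Proof of Theorem B

Put $h(t)=t^{-1/p}\varphi(t)$. The implication (c)⇒(b) is trivial.

### 5.1. (b) implies (a)

Let $t\le s\le G(t)$ and $n=\lfloor s/t\rfloor$. Let $a$ consist of $n$ copies of $t$. Since $G$ is concave and nondecreasing and $G(t)\ge nt$, we have
$$G_a(u)=n\min(u,t)\le G(u).$$
Lemma 3(i), applied to characteristic functions, gives $\varphi(nt)\approx n^{1/p}\varphi(t)$ uniformly. As $nt\le s\le2nt$, it follows that $h(s)\approx h(t)$.

For the rest of this section assume (a).

### 5.2. The Lorentz space

For $p<\infty$, put $\Phi(s)=\int_0^s\varphi(u)^p\,du/u=\int_0^sh(u)^p\,du$. The averages of $(u/s)^{\pm1/2}$ over any interval $[r,s]$, $0\le r<s$, lie in $[2/3,2]$. So (4) with $\eta=1/(2p)$ gives
$$\Phi(s)-\Phi(r)\approx(s-r)h(s)^p\qquad(0\le r<s\le1).\tag{7}$$
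In particular $\Phi\approx\varphi^p$. Thus $\Lambda_{p,\varphi}$ has fundamental function equivalent to $\varphi$, which is also clear for $p=\infty$.

For $p=1$ it follows that $\Lambda_{1,\varphi}=\Lambda_\varphi$. For $p>1$, (4) gives $\beta<1$ such that
$$\varphi(t)x^{**}(t)\le C\int_0^1u^{-\beta}\varphi(ut)x^*(ut)\,du.$$
By Minkowski's inequality, replacing $x^*$ by $x^{**}$ gives an equivalent norm. So $\Lambda_{p,\varphi}$ is a symmetric space with the Fatou property, and $\Lambda_{\infty,\varphi}=M_\varphi$.

For $1<p<\infty$, both dilation indices of $\varphi$ equal $1/p$ by (4). When these indices lie in $(0,1)$, the space $\Lambda_{p,\varphi}$ is ultrasymmetric [Pu, Theorem 2.1]. Hence it is ultrasymmetric for every $p$.

We now show that $\Lambda_{p,\varphi}\in\mathcal K_p(w)$. Let $d_x$ be the distribution function of $|x|$. Then
$$\|x\|_{\Lambda_{p,\varphi}}^p=\int_0^\infty\Phi(d_x(\lambda))\,p\lambda^{p-1}d\lambda,\qquad\|x\|_{\Lambda_{\infty,\varphi}}=\sup_{\lambda>0}\lambda\varphi(d_x(\lambda)).$$
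Distribution functions add over disjoint sums. So it suffices to prove, for $0\le\tau_n\le w_n$, that
$$\Phi\Big(\sum\tau_n\Big)\approx\sum\Phi(\tau_n)\quad(p<\infty),\qquad\varphi\Big(\sum\tau_n\Big)\approx\max\varphi(\tau_n)\quad(p=\infty).$$

Arrange the nonzero $\tau_n$ in nonincreasing order and put $s_n=\sum_{i\ge n}\tau_i$. Then
$$\tau_n\le s_n\le G_\tau(\tau_n)\le G(\tau_n),$$
so $h(s_n)\approx h(\tau_n)$. For $p=\infty$, take $n=1$. For $p<\infty$, (7) gives
$$\Phi(s_n)-\Phi(s_{n+1})\approx\tau_nh(s_n)^p\approx\tau_nh(\tau_n)^p\approx\Phi(\tau_n),$$
and we sum over $n$.

### 5.3. (a) implies (c)

If $\varphi(0+)>0$, then (4) forces $p=\infty$, and $O_\varphi=L_\infty\in\mathcal K_\infty(w)$. Otherwise $O_\varphi=L_F$ for a finite, strictly increasing Orlicz function $F$. Use the Luxemburg norm and replace $\varphi$ by the fundamental function of $L_F$, so that
$$F(1/\varphi(s))=1/s.$$
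Let $g_n,\delta_n$ be as in Lemma 1(iii). Let $x_n$ be disjoint functions with $|\operatorname{supp}x_n|\le w_n$ and $\lambda_n:=\|x_n\|_{L_F}\le1$.

*The case $p=\infty$.* Choose $A$ with $\varphi(G^3(s))\le A\varphi(s)$ for all $s$. For $u=1/\varphi(s)$ with $s\le w_n$, concavity of $G^3$ gives
$$F(u/A)\le\frac1{G^3(s)}=\frac{s}{G^3(s)}F(u)\le\delta_nF(u).$$
For $u\le1/\varphi(w_n)$, monotonicity gives $F(u/A)\le1/g_n$. Hence $\int F(|x_n|/A)\le2\delta_n$. By Lemma 1(iii) and convexity, $\|\sum x_n\|_{L_F}\le C$. This proves $\infty$-additivity.

*The case $p<\infty$.* We refine the argument of [AMT, Theorem 5.3]. We claim that, uniformly in $n$,
$$\lambda^pF(u/\lambda)\approx F(u)\qquad\big(u\ge1/\varphi(g_n),\ \ n^{-2}\le\lambda\le1\big).\tag{8}$$
This is trivial for $n=1$, so let $n\ge2$. Write $u=1/\varphi(s)$ and $u/\lambda=1/\varphi(t)$, where $t\le s\le g_n$. By (4),
$$n^{-2}\le\lambda=\varphi(t)/\varphi(s)\le C(t/s)^{1/(2p)}.$$
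So $s\le n^mt$ for a fixed $m$. By (3), $G^{m+3}(t)\ge\min(n^mt,g_n)\ge s$. Thus $h(s)\approx h(t)$, which says that $\lambda^p\approx t/s=F(u)/F(u/\lambda)$. This proves (8).

In particular, $F$ satisfies $\Delta_2$ at infinity, so $\int F(|x_n|/\lambda_n)=1$ when $\lambda_n>0$. By (8) and monotonicity, for all $u\ge0$ and $n^{-2}\le\lambda\le1$,
$$F(u)\le C\lambda^pF(u/\lambda)+1/g_n,\qquad\lambda^pF(u/\lambda)\le C\big(F(u)+1/g_n\big).$$

Put $\rho_n=\int F(|x_n|)$. If $\lambda_n\ge n^{-2}$, integrate these inequalities over $\operatorname{supp}x_n$ with $u=|x_n|$ and $\lambda=\lambda_n$. If $\lambda_n<n^{-2}$, both $\rho_n$ and $\lambda_n^p$ are at most $n^{-2}$. In either case,
$$\rho_n\le C\lambda_n^p+\delta_n+n^{-2},\qquad\lambda_n^p\le C\rho_n+C\delta_n+n^{-2}.$$
The error terms are summable. So $\sum\lambda_n^p\le1$ implies $\|\sum x_n\|_{L_F}\le C$, and $\|\sum x_n\|_{L_F}\le1$ implies $\sum\lambda_n^p\le C$. By homogeneity, $L_F\in\mathcal K_p(w)$.

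### 5.4. Uniqueness of the ultrasymmetric space

For $1<p<\infty$ this is close to the uniqueness theorem of [As]. The following proof also covers the endpoints.

Take $\varphi$ concave and put $\tilde\varphi(t)=t/\varphi(t)$. Let $X\in\mathcal K_p(w)$ be an interpolation space between $\Lambda=\Lambda_\varphi$ and $M=M_\varphi$. If $\varphi(0+)>0$ or $\tilde\varphi(0+)>0$, then $\Lambda=M$ and there is nothing to prove. Assume that both limits vanish.

Consider disjoint sets $A_j$ of measures $s_j>0$ such that
$$\sum_j\xi(s_j)\min(1,t/s_j)\le C\xi(t)\qquad(0<t\le1,\ \ \xi\in\{\varphi,\tilde\varphi\}).\tag{9}$$
Define
$$Sa=\sum_j\frac{a_j\chi_{A_j}}{\varphi(s_j)},\qquad Qx=\Big(\frac1{\tilde\varphi(s_j)}\int_{A_j}x\Big)_j.$$
Then $QS$ is the identity, and $S:\ell_1\to\Lambda$ and $Q:M\to\ell_\infty$ are bounded. Condition (9) for $\tilde\varphi$ shows that $S:\ell_\infty\to M$ is bounded. Condition (9) for $\varphi$ gives $\|Q\chi_E\|_{\ell_1}\le C\varphi(|E|)$, so $Q:\Lambda\to\ell_1$ is bounded by the layer-cake formula.

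Fix $s_j\le w_j$ such that $\varphi(s_j)$ and $\tilde\varphi(s_j)$ both decrease by a factor of at least $2$ at each step. Then (9) holds. Since $X\in\mathcal K_p(w)$, we have $Sa\in X$ if and only if $a\in\ell_p$.

Let $U:(\ell_1,\ell_\infty)\to(\Lambda,M)$ and $V:(\Lambda,M)\to(\ell_1,\ell_\infty)$ be any bounded operators. Both $UQ$ and $SV$ preserve $X$, and $U=(UQ)S$. Therefore
$$U(\ell_p)\subset X,\qquad V(X)\subset\ell_p.\tag{10}$$

*Let $1<p<\infty$.* By (4), the dyadic intervals $I_j$ also satisfy (9). Let $U,V$ be the operators $S,Q$ built from them. We have $(Vx^*)_j\ge\varphi(2^{-j})x^*(2^{1-j})$, and $x^*\le Ua$ for $a_j=\varphi(2^{-j})x^*(2^{-j})$. So (2) and (10) give $X=\Lambda_{p,\varphi}$.

For the endpoints, put $B_j(\xi)=\{t:2^{-j}<\xi(t)/\xi(1)\le2^{1-j}\}$, $j\ge1$. If $b_j$ is the right endpoint of this interval, then
$$\chi_{B_j(\xi)}/\xi\le2\chi_{(0,b_j]}/\xi(b_j).$$

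*Let $p=\infty$.* The operator $Ua=\sum_ja_j\chi_{B_j(\varphi)}/\varphi$ is bounded from $\ell_1$ to $\Lambda$ by the last inequality. It is bounded from $\ell_\infty$ to $M$ because $1/\varphi\in\Lambda_{\infty,\varphi}=M$. By (10), $1/\varphi\in X$. Hence $X=M=\Lambda_{\infty,\varphi}$.

*Let $p=1$.* The operator $Vx=(\int_{B_j(\tilde\varphi)}x/\tilde\varphi)_j$ is bounded from $M$ to $\ell_\infty$ by the same inequality. It is bounded from $\Lambda$ to $\ell_1$ because
$$\|Vx\|_{\ell_1}\le\int_0^1x^*/\tilde\varphi=\|x\|_{\Lambda_{1,\varphi}}.$$
Equality holds when $x=x^*$. So (10) gives $X\subset\Lambda_{1,\varphi}=\Lambda$, and hence $X=\Lambda_{1,\varphi}$. ∎

## 6. Proof of Theorem C

Assume (c). As noted in Section 2, we may take $G_v\le G_w^m$ on $[0,1]$. Lemma 3 gives $\mathcal K_p(w)\subset\mathcal K_p(v)$ for every $p$. With Proposition 2, this proves (a).

By Theorem B and (4), every $X\in\mathcal K_p(w)$ satisfies $\log\varphi_X(t)/\log t\to1/p$ as $t\to0$. Thus $p$ is determined by $X$, independently of the weight, and (a) implies (b).

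Assume (b), and take $\psi$ from Lemma 1(ii) for the weight $w$. Put $\varphi=\psi$ if $p=\infty$, and $\varphi(t)=(t/\psi(t))^{1/p}$ otherwise. This function is quasi-concave and $(w,p)$-admissible. By Theorem B, $O_\varphi\in\mathcal K_p(w)\subset\mathcal K_p(v)$, so $\varphi$ is also $(v,p)$-admissible. Hence $\psi(G_v(t))\le A\psi(t)$ for some $A$. By (5), $G_v\le G_w^m$ for some $m$. ∎

## 7. Proof of Theorem A

### 7.1. Fast weights

Let $w$ be fast. By induction, $G^m(t)\ge c_mt\log^{m\varepsilon}(1/t)$ for small $t$. The weight $v(t)=1/t$ has level sets $I_j$, and $G_v(t)\approx t\log(e/t)$. Thus $G_v\le G^m$ near $0$ when $m\varepsilon>1$. By Section 6, $\mathcal K_p(w)\subset\mathcal K_p(v)$ for every $p$.

Let $X\in\mathcal K(w)$ and $\varphi=\varphi_X$. By Proposition 2, $X\in\mathcal K_p(w)$ for some $p$, and by Theorem B, $\varphi$ is $(w,p)$-admissible. Since $X\in\mathcal K_p(v)$,
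$$\|x\|_X=\|x^*\|_X\approx\big\|(\|x^*\chi_{I_j}\|_X)_j\big\|_{\ell_p}.$$
Also
$$\varphi(2^{-j})x^*(2^{1-j})\le\|x^*\chi_{I_j}\|_X\le\varphi(2^{-j})x^*(2^{-j}).$$
By (2), $X=\Lambda_{p,\varphi}$.

Conversely, let $\varphi$ be $(w,p)$-admissible. By Theorem B, both $\Lambda_{p,\varphi}$ and $O_\varphi$ belong to $\mathcal K_p(w)$, and the first is ultrasymmetric. The preceding argument applied to $X=O_\varphi$ shows that they coincide. This proves part 1.

### 7.2. Weights that are not fast

Suppose that $w$ is not fast. Then
$$\liminf_{t\to0}\frac{R(t)^m}{\log(1/t)}=0\quad\text{for every }m.\tag{11}$$
Take $\psi$ from Lemma 1(ii), and let $Y=O_\psi=L_F$. By Theorem B, $Y\in\mathcal K_\infty(w)$. The stated properties of $\psi$ are preserved under equivalence, so we may assume that $\psi=\varphi_Y$, that is, $F(1/\psi(s))=1/s$.

**Step 1: an estimate for $Y$.** Put
$$D(t)=\sup_{\|y\|_Y\le1}\int_t^1\psi(s)y^*(s)\,\frac{ds}s.$$
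We claim that
$$\liminf_{t\to0}\frac{D(t)}{\log(1/t)}=0.\tag{12}$$

Fix $\epsilon\in(0,1)$. Choose $s_\epsilon$ with $\psi(s_\epsilon)=\epsilon\psi(1)$, and take $m$ from (5) for $A=1/\epsilon$. Let $\|y\|_Y\le1$ and put
$$H=\{s:t\le s\le s_\epsilon,\ \psi(s)y^*(s)>\epsilon\}.$$
For $s\in H$, choose $s'$ with $\psi(s')=\psi(s)/\epsilon$. By (5) and (3), $s'\le G^m(s)\le sR(t)^m$. Hence
$$F(y^*(s))\ge F(1/\psi(s'))=\frac1{s'}\ge\frac1{sR(t)^m}.$$
Since $\int F(y^*)\le1$, we get $\int_Hds/s\le R(t)^m$. As $\psi y^*\le1$, it follows that
$$D(t)\le\epsilon\log(1/t)+\log(1/s_\epsilon)+R(t)^m.$$
Now (11) gives (12), because $\epsilon$ was arbitrary.

**Step 2: two spaces with the same fundamental function.** We construct $X_0\subset X_1$ in $\mathcal K_p(w)$, both with the Fatou property and fundamental function equivalent to $\varphi$, whose norms are not equivalent on $X_0$.

For $p=\infty$, take $\varphi=\psi$, $X_0=Y$ and $X_1=\Lambda_{\infty,\psi}$. The bounded functions $y_t(s)=1/\psi(\max(s,t))$ satisfy
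$$\|y_t\|_{\Lambda_{\infty,\psi}}=1,\qquad\|y_t\|_Y\ge\log(1/t)/D(t).$$
So (12) shows that the norms are not equivalent.

For $1<p<\infty$, let $\varphi$ be any $(w,p)$-admissible function. For $p=1$, let $\varphi(t)=t/\psi(t)$. In both cases $t^{-1/p}\varphi(t)\psi(t)$ is $w$-slow, and $\varphi\psi$ is equivalent to the quasi-concave function $t\mapsto\sup_s\min(1,t/s)\varphi(s)\psi(s)$. This follows from (4) when $p>1$, and from $\varphi(t)\psi(t)=t$ when $p=1$. Hence $E=\Lambda_{p,\varphi\psi}$, normed as in §5.2, belongs to $\mathcal K_p(w)$.

Let $X_0=\Lambda_{p,\varphi}$, and let $X_1$ be the space of pointwise multipliers from $Y$ to $E$:
$$\|x\|_{X_1}=\sup_{\|y\|_Y\le1}\|xy\|_E.$$
This lattice norm has the Fatou property and is invariant under automorphisms. From $(xy)^*(s)\le x^*(s/2)y^*(s/2)$ we obtain
$$\|xy\|_E^p\le C\int_0^1(\varphi x^*)^p(\psi y^*)^p\,\frac{ds}s.\tag{13}$$
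Thus $X_1$ is a symmetric space containing $X_0$. Testing with $y=\chi_A/\psi(|A|)$ gives $\|\chi_A\|_{X_1}\ge c\varphi(|A|)$, so $\varphi_{X_1}\approx\varphi$.

We check (1) for $X_1$. If $\|y\|_Y\le1$, then
$$\|xy\|_E\le C\big\|(\|(P_kx)y\|_E)_k\big\|_{\ell_p}\le C\big\|(\|P_kx\|_{X_1})_k\big\|_{\ell_p}.$$
For the reverse inequality, let $x\in X_1$. Choose $y_k$ supported in $\Omega_k$ with $\|y_k\|_Y\le1$ and $\|xy_k\|_E\ge\frac12\|P_kx\|_{X_1}$. Since $Y\in\mathcal K_\infty(w)$, the function $y=\sum y_k$ has $\|y\|_Y\le C$. Therefore
$$C\|x\|_{X_1}\ge\|xy\|_E\ge c\big\|(\|P_kx\|_{X_1})_k\big\|_{\ell_p}.$$
So $X_1\in\mathcal K_p(w)$.

Finally, put $x_t(s)=1/\varphi(\max(s,t))$. By (13), (7) and $\psi y^*\le1$,
$$\|x_t\|_{X_1}^p\le C(1+D(t)),\qquad\text{whereas}\qquad\|x_t\|_{X_0}^p\ge\log(1/t).$$
By (12), the two norms are not equivalent.

**Step 3: a continuum of spaces.** For $0<\theta<1$, let $X_\theta=(X_0,X_1)_{\theta,p}$. The $K$-functional of $(X_0,X_1)$ is a symmetric norm with the Fatou property. So $X_\theta$ is symmetric and has the Fatou property. Its fundamental function is equivalent to $\varphi$, because $X_0\subset X_\theta\subset X_1$.

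Applying (1) to $X_0$ and $X_1$ gives, uniformly in $t$,
$$K(t,x;X_0,X_1)\approx\big\|(K(t,P_kx;X_0,X_1))_k\big\|_{\ell_p}.$$
Multiplying by $t^{-\theta}$ and taking the $L_p(dt/t)$ norm shows that $X_\theta\in\mathcal K_p(w)$.

The spaces $X_\theta$ are distinct by a standard argument (cf. [JNP]), which we recall. Suppose $X_\theta=X_\eta$ with $\theta<\eta$. The bound $K(t,x)\le\min(Ct^\theta\|x\|_{X_\theta},t\|x\|_{X_1})$ gives
$$\|x\|_{X_\eta}\le C\|x\|_{X_\theta}^{1-\alpha}\|x\|_{X_1}^\alpha,\qquad\alpha=\frac{\eta-\theta}{1-\theta}.$$
Hence, for $x\in X_0$, we have $\|x\|_{X_\theta}\le C\|x\|_{X_1}$, and so $K(t,x)\le Ct^\theta\|x\|_{X_1}$. Fixing a large $t$, we can write every $x\in X_0$ as $u+x'$ with $u,x'\in X_0$ and
$$\|u\|_{X_0}\le C'\|x\|_{X_1},\qquad\|x'\|_{X_1}\le\tfrac12\|x\|_{X_1}.$$
Iterating gives $\|x\|_{X_0}\le2C'\|x\|_{X_1}$, contrary to Step 2.

At most one $X_\theta$ is an Orlicz space, since an Orlicz space is determined by its fundamental function. By Theorem B, at most one is ultrasymmetric. Discard these. For small $c>0$, the equivalent norm $\max(c\|x\|_{X_\theta},\sup\varphi x^{**})$ has the Fatou property and fundamental function exactly $\varphi$. This proves part 2. ∎
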